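\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill\rule{1mm}{3mm}\par\medskip}
\newenvironment{restated}[1]{\par\medskip\noindent{\bf Theorem #1} \itshape}{\par\medskip}
\newcommand{\comments}{\par\medskip\noindent\underline{\bf Comments and Questions} }
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Lang}{{\mathcal L}}
\newcommand{\Std}{{\mathfrak N}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}

\title{On the McKinsey--Tarski Theorem for First-Order S4}
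\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propositional S4 is the logic of every separable metrizable space
without isolated points. Its first-order extension FOS4 is known to be
complete for sheaves when the base space may vary. We determine the
separable metrizable spaces over which it is complete: they are those
with a nonempty open subset that either is meager or has only nowhere
dense quasi-components. In particular, FOS4 is not complete for sheaves
over the real line, however large the stalks are allowed to be. No
effective list of further axioms repairs this, as the sheaf logic of the
line is $\Pi^2_1$-complete.
\end{abstract}

\section{Introduction}

When $\Box$ is read as interior, a propositional modal formula describes
a subset of a topological space. McKinsey and Tarski \cite{MT} showed
that the resulting logic is S4 for every separable metrizable space
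without isolated points, so that the real line, the rationals and the
Cantor set cannot be told apart. With quantifiers, these spaces part
company. In the semantics of Rasiowa and Sikorski \cite{RS} all points
share one domain of individuals. There quantified S4 is complete for
$\Q$ but not for $\R$ (Kremer \cite{Kr14}). The trouble with $\R$ is that
a predicate which is locally constant for each individual is constant on
a whole interval, and this validates instances of the Barcan formula.

That trouble disappears if individuals need only exist locally. The
general semantics of this kind is the sheaf semantics of Awodey and
Kishida \cite{AK1,AK2}, who proved that first-order S4 with equality
(FOS4) is complete for sheaves over the class of all spaces. It is then
natural to ask for the first-order McKinsey--Tarski theorem: is FOS4
complete for sheaves over $\R$? There is reason to hope so. By work of
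Moerdijk \cite{Mo} (see also \cite{Kr19}), intuitionistic predicate
logic is complete for sheaves over any metrizable space without isolated
points. Lando \cite{La15} proved FOS4 complete for the Lebesgue measure
algebra with countable expanding domains. She also showed that it is not
complete for $\R$ with countable expanding domains. But countability is
a restriction on the models, and the obstruction it creates, the Baire
category theorem, says nothing about uncountable domains. To our
knowledge the question for arbitrary sheaves has remained open.

We answer it, for $\R$ and for all the other spaces of the original
theorem. Recall that two points of a space $U$ are in the same
{\em quasi-component} if no clopen subset of $U$ separates them. Call $U$
{\em shattered} if all its quasi-components are nowhere dense. Write
$\Log(X)$ for the set of sentences valid in all sheaf models over $X$.
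Our results are these.

\begin{theorem}\label{thmA}
FOS4 is not complete for sheaves over $\R$. There is a consistent
sentence $\sigma$, with one binary relation symbol, that is false at
every point of every sheaf model over $\R$.
\end{theorem}

\begin{theorem}\label{thmB}
For a separable metrizable space $X$ the following are equivalent.
\begin{enumerate}
\item[(a)] FOS4 is strongly complete for sheaves over $X$.
\item[(b)] FOS4 is complete for sheaves over $X$.
\item[(c)] The sentence $\sigma$ is satisfiable over $X$.
\item[(d)] Some nonempty open subset of $X$ is meager or shattered.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
Let $X$ be a nonempty locally connected Polish space without isolated
points. Then $\Log(X)$ is $\Pi^2_1$-hard, and so is not recursively
axiomatizable. For $n\geq 1$, $\Log(\R^n)$ is $\Pi^2_1$-complete.
\end{theorem}

None of this depends on having equality in the language, and it holds
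equally for expanding domains of arbitrary size; see the end of
section 2.

The negative results rest on one observation. Over a connected set, two
sections with decidable equality that differ somewhere differ
everywhere. A formula can give each section an open set of its own, and
a separable space has room for only countably many disjoint open sets.
So countability, instead of being assumed of the model, can be expressed
in the language.

The rest of this section reviews the logic and its models. Section 2
proves Theorem \ref{thmA}, and with it (c) $\Rightarrow$ (d). Section 3
builds the models needed for (d) $\Rightarrow$ (a). Section 4 refines
the argument of section 2 to prove Theorem \ref{thmC}. We work in ZFC.

\subsection{First-Order S4}

Let $\Lang$ be a countable first-order signature, possibly with
constants and function symbols. Formulas are built from atomic ones,
including equations, with the classical connectives and quantifiers and
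with $\Box$; $\Diamond$ abbreviates $\neg\Box\neg$. The axioms of FOS4
are the schemata of classical predicate logic with equality, for all
formulas, together with
\[
\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi),\qquad
\Box\phi\to\phi,\qquad \Box\phi\to\Box\Box\phi .
\]
The rules are modus ponens, generalization and necessitation. Note that
$s=t\to\Box(s=t)$ is provable. A set of sentences is {\em consistent} if
no finite conjunction of its members is refutable.

\begin{definition}
For a set $C$ of new constants, a {\em Henkin theory over $C$} is a
maximal consistent set $\Gamma$ of $\Lang(C)$-sentences such that
whenever $\exists v\,\phi(v)\in\Gamma$, also $\phi(c)\in\Gamma$ for some
$c\in C$.
\end{definition}

We use two standard facts. First, if $C$ is countable and $C'$ is a
countably infinite set of further constants, then every consistent set
of $\Lang(C)$-sentences extends to a Henkin theory over $C\cup C'$; the
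classical proof applies. Second, if $\Gamma$ is maximal consistent and
$\neg\Box\phi\in\Gamma$, then
$\{\Box\psi:\Box\psi\in\Gamma\}\cup\{\neg\phi\}$ is consistent. Indeed,
if $\bigwedge_i\Box\psi_i\to\phi$ is provable then so is
$\bigwedge_i\Box\psi_i\to\Box\phi$.

\subsection{Sheaf Models}

\begin{definition}
A {\em sheaf model} over $X$ is a surjective local homeomorphism
$\pi:D\to X$, together with an $\Lang$-structure on each stalk
$D_x=\pi^{-1}(x)$, such that constants and function symbols are
interpreted continuously. Nothing is required of the relation symbols.
\end{definition}

By a {\em section} we mean a continuous section of $\pi$ over an open
set. Every element of $D$ lies on a section, and two sections that agree
at a point agree near it. For sections $\vec a$ defined at $x$, the
relation $x\models\phi(\vec a)$ is defined by induction. Atomic formulas
and connectives are evaluated classically in $D_x$. Quantifiers range
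over the sections defined at $x$. Finally,
\[
x\models\Box\phi(\vec a)\quad\mbox{iff}\quad
y\models\phi(\vec a)\mbox{ for all $y$ in some neighborhood of $x$.}
\]
Only the elements $\vec a(x)$ matter, and a formula without $\Box$ is
simply evaluated in $D_x$. FOS4 is sound for this semantics \cite{AK1}.
The {\em constant sheaf} with stalk $M$ is $X\times M$, with $M$
discrete.

A set of sentences is {\em satisfiable over $X$} if it is true at some
point of some sheaf model over $X$. FOS4 is {\em complete} for sheaves
over $X$ if every consistent sentence is satisfiable over $X$, and
{\em strongly complete} if every consistent set of sentences in a
countable signature is. For $\Log(X)$ we fix a recursive signature with
infinitely many relation symbols of each arity.

We will need two ways of producing models.

\begin{lemma}\label{assemble}
Let $C$ be a set of new constants, let an open set $E(c)\subseteq X$ be
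given for each $c\in C$, and put $C_x=\{c:x\in E(c)\}$. Suppose that for
each $x\in X$, $\Delta_x$ is a Henkin theory over $C_x$, and that for
every $\Lang(C_x)$-sentence $\phi$,
\begin{equation}
\Box\phi\in\Delta_x\quad\mbox{iff}\quad
\phi\in\Delta_y\mbox{ for all $y$ in some neighborhood of $x$.}
\tag{$*$}
\end{equation}
Then there is a sheaf model over $X$ in which each $c$ names a section
over $E(c)$, and $x\models\phi$ iff $\phi\in\Delta_x$.
\end{lemma}

\begin{proof}
Let $D_x$ be the usual term model of $\Delta_x$, and let $D$ be the
disjoint union of these. A closed term $t$ defines a map $\hat t$,
taking $x$ to the class of $t$ in $D_x$, on the open set where all its
constants are available. If $\hat s(x)=\hat t(x)$ then
$\Box(s=t)\in\Delta_x$, so by $(*)$ the maps $\hat s$ and $\hat t$ agree
near $x$. Hence the images of open sets under the maps $\hat t$ form a
base for a topology, in which $\pi$ is a local homeomorphism and the
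$\hat t$ are sections. Function symbols take such sections to such
sections, so they are continuous. The last claim follows by induction on
$\phi$, using the witnesses for $\exists$ and $(*)$ for $\Box$.
\end{proof}

\begin{lemma}\label{extend}
Let $U\subseteq X$ be open. A sheaf model over $U$ that has a section
over all of $U$ is the restriction of a sheaf model over $X$, with the
same truths at points of $U$.
\end{lemma}

\begin{proof}
Take the direct image, whose sections over $W$ are the old sections over
$W\cap U$. It inherits the operations, its stalks are nonempty by
hypothesis, and over $U$ it is the given sheaf. Let the relations be
empty outside $U$. Truth at a point depends only on a neighborhood of
that point.
\end{proof}

\section{FOS4 Is Not Complete for the Real Line}

\begin{restated}{\ref{thmA}}
There is a consistent sentence $\sigma$, with one binary relation
symbol, that is not satisfiable over $\R$.
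\end{restated}

\subsection{Construction of the Sentence}

\begin{definition}
Let $P$ be a binary relation symbol and let $Z(z)$ be the formula
$\forall u\,\Diamond\Box P(z,u)$. The sentence $\sigma$ is
$\Box(\sigma_1\wedge\sigma_2\wedge\sigma_3\wedge\sigma_4)$, where
\begin{align*}
\sigma_1&:\quad \forall u\,\forall v\,(u\neq v\to\Box\, u\neq v),\\
\sigma_2&:\quad \forall z\,\forall u\,\forall v\,
   (P(z,u)\wedge P(z,v)\to u=v),\\
\sigma_3&:\quad \exists u\,\exists v\; u\neq v,\\
\sigma_4&:\quad \exists z\,Z(z).
\end{align*}
\end{definition}

Think of $z$ as a variable whose value may not have been fixed yet, and
of $P(z,u)$ as saying that its value is $u$. Then $Z(z)$ says that $z$
can still be fixed at any value, and $\sigma_4$ says that some variable
is always in this state.

\begin{lemma}\label{consistent}
$\sigma$ is consistent.
\end{lemma}

\begin{proof}
Give $\omega^{<\omega}$ the topology whose open sets are those closed
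under extension, and take the constant sheaf with stalk $\omega$. Let
$P(z,u)$ hold at $s$ iff $z<|s|$ and $s(z)=u$. Clearly $\sigma_1$,
$\sigma_2$ and $\sigma_3$ hold everywhere. At $s$ the number $z=|s|$
witnesses $\sigma_4$, because $s\cat u\models\Box P(z,u)$ for every $u$.
Now apply soundness.
\end{proof}

\subsection{Counting Sections}

Call a formula $\alpha(\vec v)$ {\em rigid} on an open set $O$ if
\[
\forall\vec v\,\bigl((\alpha\to\Box\alpha)\wedge
(\neg\alpha\to\Box\neg\alpha)\bigr)
\]
holds throughout $O$. In that case, for sections $\vec a$ over an open
$U\subseteq O$, the set of points where $\alpha(\vec a)$ holds is clopen
in $U$. So the truth value of $\alpha(\vec a)$ is constant on each
quasi-component of $U$. Sentence $\sigma_1$ makes equality rigid.

In the next two lemmas, a sheaf model over a separable metrizable space
$X$ is given, and $\sigma_1$ and $\sigma_2$ hold throughout the open set
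$O$.

\begin{lemma}\label{count}
Let $V\subseteq U\subseteq O$ be open, with $V$ contained in one
quasi-component of $U$. Let $\mathcal A$ be a family of sections over
$U$. Suppose there are a point $x\in V$ and a section $z$ defined at $x$
such that $x\models\Diamond\Box P(z,a)$ for all $a\in\mathcal A$. Then
the members of $\mathcal A$ have only countably many restrictions to
$V$.
\end{lemma}

\begin{proof}
For each $a\in\mathcal A$ there is a nonempty open set $W_a\subseteq V$
throughout which $P(z,a)$ holds. If $W_a$ meets $W_b$, then by
$\sigma_2$ the sections $a$ and $b$ agree at a point of $V$. Since
equality is rigid, they agree on all of $V$. So different restrictions
come with disjoint open sets, and $X$ is separable.
\end{proof}

\begin{lemma}\label{nwd}
Suppose that $\sigma_3$ also holds throughout $O$. For a section $z$
over an open subset of $O$, let $T(z)$ be the set of points of its
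domain at which $Z(z)$ holds. Then $T(z)$ is nowhere dense.
\end{lemma}

\begin{proof}
Suppose $T(z)$ is dense in a nonempty open set $W$, which we may take
inside the domain of $z$. Pick $x\in T(z)\cap W$ and any section $a$
defined at $x$. There is a nonempty open $W'\subseteq W$ throughout
which $P(z,a)$ holds. Pick $x'\in T(z)\cap W'$. By $\sigma_3$ and
$\sigma_1$, some section $b$ differs from $a$ throughout a neighborhood
$W''\subseteq W'$ of $x'$. As $x'\models\Diamond\Box P(z,b)$, there is a
point of $W''$ at which $P(z,b)$ holds. This contradicts $\sigma_2$.
\end{proof}

\subsection{The Final Proof}

No nonempty open subset of $\R$ is meager or shattered. So Theorem
\ref{thmA} follows from Lemma \ref{consistent} and the next proposition.

\begin{proposition}\label{necessary}
If $\sigma$ is satisfiable over a separable metrizable space $X$, then
some nonempty open subset of $X$ is meager or shattered.
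\end{proposition}

\begin{proof}
Take a model in which $\sigma_1,\dots,\sigma_4$ hold throughout a
nonempty open set $O$. Assume that no nonempty open set is shattered. We
show that $O$ is meager.

For open $U\subseteq O$, let $U^*$ be the union of the interiors of the
quasi-components of $U$. Then $U^*$ is dense in $U$. Indeed, a nonempty
open $U'\subseteq U$ has a quasi-component with nonempty interior, since
quasi-components are relatively closed and $U'$ is not shattered; and
each quasi-component of $U'$ lies within one of $U$. Hence
$U\setminus U^*$ is nowhere dense.

Fix a countable base $\mathcal B$ of $O$. Consider the pairs $(U,V)$
with $U\in\mathcal B$ and $V$ the nonempty interior of a quasi-component
of $U$. There are countably many such pairs. For each of them,
$\sigma_4$ at any point of $V$ provides the hypothesis of Lemma
\ref{count} for the family of all sections over $U$. So these sections
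have countably many restrictions to $V$. Let $z_0,z_1,\dots$ list the
restrictions arising from all the pairs. We claim that
\[
O=\bigcup_{U\in\mathcal B}(U\setminus U^*)\;\cup\;\bigcup_i T(z_i).
\]
Let $x\in O$ be outside the first union. By $\sigma_4$, $x\models Z(z)$
for a section $z$ over some $U\in\mathcal B$ containing $x$. Since
$x\in U^*$, there is a pair $(U,V)$ with $x\in V$. The restriction of $z$
to $V$ is some $z_i$, and $x\in T(z_i)$. This proves the claim, and by
Lemma \ref{nwd}, $O$ is meager.
\end{proof}

\comments
Equality is only a convenience here. Given a relational sentence $\phi$,
replace $=$ by a new symbol $\sim$, and conjoin the necessitation of the
statement that $\sim$ is a congruence for the relations in $\phi$ and
satisfies $\forall u\forall v\,(u\sim v\to\Box\,u\sim v)$. Call the
result $\phi^\sim$. A model of $\phi$ gives one of $\phi^\sim$, with
$\sim$ read as equality. Conversely, if $\phi^\sim$ is true at $x$, then
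over a neighborhood of $x$ the relation $\sim$ is an open congruence.
The quotient is a sheaf model over that neighborhood, and by induction
on formulas it satisfies $\phi$ at $x$. After shrinking the neighborhood
we can apply Lemma \ref{extend}. So $\phi$ and $\phi^\sim$ are
satisfiable over the same spaces, and our theorems hold for pure
quantified S4, with $\sigma^\sim$ for $\sigma$.

For such sentences there is also no difference between sheaves and
{\em expanding domains}, where a model has a set of individuals, each
existing on an open set. The disjoint union of these open sets is a
sheaf. In the other direction, the sections of a sheaf can be taken as
the individuals.

\section{The Spaces for Which FOS4 Is Complete}

\begin{restated}{\ref{thmB}}
For separable metrizable $X$, conditions (a)--(d) are equivalent. In
particular, FOS4 is strongly complete for sheaves over $X$ if and only
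if some nonempty open subset of $X$ is meager or shattered.
\end{restated}

\subsection{The Construction}

What is left to prove is (d) $\Rightarrow$ (a). Let $U\subseteq X$ be
nonempty, open, and meager or shattered. Either way $U$ has no isolated
points. Until the final proof we work in $U$, with a fixed base
$W_0,W_1,\dots$ of nonempty open sets. Let $\Sigma$ be a consistent set
of $\Lang$-sentences.

The plan is to cut $U$ into pieces indexed by a tree, and to put a
Henkin theory on each piece. Cutting up a space like this goes back to
\cite{MT}. Some points will be left over, corresponding to branches.
Treating the branches as additional worlds is familiar from the
propositional case \cite{La12,Kr13}, and so is the use of ultrafilters
to decide what holds at them \cite{Kr13}. The new difficulty is that the
theory at a branch needs witnesses that exist at no node of the tree,
and each witness has to be a section over a whole neighborhood. We
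obtain them by gluing old witnesses along clopen sets.

\begin{definition}
A {\em dissection} of a nonempty open set $O$ is a partition of $O$ into
a set $K$ and nonempty open sets $O_0,O_1,\dots$, such that every open
set meeting $K$ meets infinitely many of the $O_j$.
\end{definition}

\begin{lemma}\label{dissect}
Let $O\subseteq U$ be open and let $\emptyset\neq N\subseteq O$.
\begin{enumerate}
\item If $N$ is closed and nowhere dense in $O$, then $O$ has a
dissection with $N\subseteq K$.
\item If $U$ is shattered, $O$ is clopen and $N$ is finite, then $O$ has
a dissection with $N\subseteq K$ in which every $O_j$ is clopen.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we find a countable disjoint family of nonempty open
subsets of $O\setminus N$, and let $K$ be the rest of $O$. We then check
that an open $W\subseteq O$ meeting $K$ meets infinitely many members of
the family. The case $W=O$ shows that the family is infinite.

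1. Take a maximal family of nonempty regular open sets whose closures
are pairwise disjoint and contained in $O\setminus N$. It is countable.
Its union is dense in $O$, since otherwise the regularity of $U$ would
let us add another set. Suppose $p\in W\cap K$ and $W$ meets only
finitely many members. By density, $W$ is covered by their closures.
These are disjoint, so a neighborhood of $p$ lies within the closure of
a single member. That member is regular open, so it contains $p$,
contrary to $p\in K$.

2. Let $K$ be the union of the quasi-components of $U$ that meet $N$. It
is a nowhere dense subset of $O$ and an intersection of clopen sets. So
$O\setminus K$ is a union of clopen sets, hence of countably many, and
we can make these disjoint and discard the empty ones. If $W$ met $K$
and only finitely many of them, then removing those from $W$ would leave
a nonempty open subset of $K$.
\end{proof}

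For $s\in\omega^{<\omega}$, let $\|s\|$ be the largest of the length
$|s|$ and the entries of $s$. If $U$ is meager, write $U=\bigcup_nF_n$
with each $F_n$ closed and nowhere dense.

We define open sets $O_s$, starting with $O_\emptyset=U$. Given $O_s$,
choose a nonempty finite $N\subseteq O_s$ that meets every $W_i$ with
$i\leq\|s\|$ and $W_i\cap O_s\neq\emptyset$. If $U$ is meager, apply
part 1 of the lemma to $N\cup(F_{|s|}\cap O_s)$. Otherwise apply part 2
to $N$. This dissects $O_s$ into a nonempty set $K_s$ and the sets
$O_{s\cat j}$, $j\in\omega$. For $b\in\omega^\omega$ put
$L_b=\bigcap_nO_{b\rest n}$, and call $b$ a {\em branch} if
$L_b\neq\emptyset$. We have:
\begin{itemize}
\item[(T1)] If $W_i$ meets $O_s$ and $i\leq\|s\|$, then $W_i$ meets
$K_s$.
\item[(T2)] If $W_i$ meets $K_s$, then $W_i$ meets $K_{s\cat j}$ for
infinitely many $j$.
\item[(T3)] The sets $K_s$ and $L_b$ partition $U$. If there are any
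branches, then all the $O_s$ are clopen.
\end{itemize}
For (T2), $W_i$ meets $O_{s\cat j}$ for infinitely many $j$, and (T1)
applies once $j\geq i$. For (T3), note that in the meager case a point
of $F_n$ lies in some $K_s$ with $|s|\leq n$. We write $[x]$ for the
node $s$ or the branch $b$ whose set contains $x$.

\paragraph{Theories at the nodes.}
We choose Henkin theories $\Gamma_s$ over countable sets $C_s$. Let
$\Gamma_\emptyset$ extend $\Sigma$. Given $\Gamma_s$, consider the
countably many pairs $(i,\phi)$ such that $W_i$ meets $K_s$ and
$\neg\Box\phi\in\Gamma_s$. By (T2) we can assign to them distinct numbers
$j(i,\phi)$ so that $W_i$ meets $K_{s\cat j(i,\phi)}$. Let
$C_{s\cat j}$ be $C_s$ together with countably many constants not used
before. Let $\Gamma_{s\cat j}$ be a Henkin theory over it that contains
every member of $\Gamma_s$ of the form $\Box\psi$, and contains
$\neg\phi$ if $j=j(i,\phi)$. Thus:
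\begin{itemize}
\item[(H1)] If $\Box\phi\in\Gamma_s$ and $t$ extends $s$, then
$\Box\phi\in\Gamma_t$.
\item[(H2)] If $\neg\Box\phi\in\Gamma_s$ and an open set $W$ meets
$K_s$, then for some $j$, $W$ meets $K_{s\cat j}$ and
$\neg\phi\in\Gamma_{s\cat j}$.
\end{itemize}
The constants used so far are the {\em node constants}. If $c$ was
introduced at $s$, put $E(c)=O_s$.

\paragraph{Theories at the branches.}
Fix a non-principal ultrafilter on $\omega$. For a branch $b$ let
$C_b=\bigcup_nC_{b\rest n}$. Let $\Gamma_b^-$ be the set of
$\Lang(C_b)$-sentences $\phi$ for which
$\{n:\phi\in\Gamma_{b\rest n}\}$ is in the ultrafilter. This set is
maximal consistent. Extend it to a Henkin theory $\Gamma_b$ over
$C_b\cup A_b$, where $A_b$ is a countable set of constants reserved for
$b$. Put $E(a)=U$ for $a\in A_b$. If $\rho$ is a map from constants to
constants, $\phi^\rho$ denotes the result of substituting according to
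$\rho$.

\begin{lemma}\label{approx}
For each branch $b$ there are numbers $0=n_0<n_1<\cdots$ and maps
$\rho_k:A_b\to C_{b\rest n_k}$ such that, for every $\theta\in\Gamma_b$,
we have $\theta^{\rho_k}\in\Gamma_{b\rest n_k}$ for all sufficiently
large $k$.
\end{lemma}

\begin{proof}
Enumerate $\Gamma_b$ as $\theta_0,\theta_1,\dots$, and let $\rho_0$ be
arbitrary. For $k>0$ write $\theta_0\wedge\dots\wedge\theta_{k-1}$ as
$\chi(\vec a)$, where $\vec a$ are distinct members of $A_b$ and
$\chi(\vec v)$ is an $\Lang(C_b)$-formula. Then $\exists\vec v\,\chi$ is
in $\Gamma_b$, hence in $\Gamma_b^-$, hence in $\Gamma_{b\rest n}$ for
infinitely many $n$. Let $n_k>n_{k-1}$ be one of these. Let $\rho_k$ send
$\vec a$ to witnesses in $C_{b\rest n_k}$, and define it arbitrarily on
the rest of $A_b$.
\end{proof}

The {\em rings} of $b$ are the sets
\[
R_k=O_{b\rest n_k}\setminus O_{b\rest n_{k+1}}\qquad(k\in\omega).
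\]
By (T3) they are clopen. They partition $U\setminus L_b$, and
$K_{b\rest n_k}\subseteq R_k$. The idea is that on $R_k$ the constant
$a\in A_b$ is just another name for $\rho_k(a)$.

\begin{definition}
For $x\in U$, the substitution $\rho_x$ acts as follows. If $b\neq[x]$
is a branch and $x$ is in the $k$-th ring of $b$, then on $A_b$ it is
the map $\rho_k$ belonging to $b$. It fixes all other constants. Put
\[
\Delta_x=\{\phi:\phi\mbox{ is an $\Lang(C_x)$-sentence and }
\phi^{\rho_x}\in\Gamma_{[x]}\},
\]
where, as before, $C_x=\{c:x\in E(c)\}$.
\end{definition}

The node constants in $C_x$ are exactly those of $C_{[x]}$. If $x$ is in
the $k$-th ring of $b$ then $x\in O_{b\rest n_k}$, so the values of
$\rho_k$ are among them. Hence $\rho_x$ maps $C_x$ onto the constants of
$\Gamma_{[x]}$, and fixes those. Substituting constants for constants
preserves provability, so $\Delta_x$ is a Henkin theory over $C_x$.

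\subsection{The Truth Lemma}

\begin{lemma}\label{truth}
The theories $\Delta_x$ satisfy $(*)$.
\end{lemma}

\begin{proof}
We begin with two facts about an $\Lang(C_s)$-sentence $\psi$.
\begin{itemize}
\item[(i)] If $\Box\psi\in\Gamma_s$, then $\psi\in\Delta_y$ for all
$y\in O_s$.
\item[(ii)] If $\neg\Box\psi\in\Gamma_s$, then every open set meeting
$K_s$ contains a point $y\in O_s$ with $\neg\psi\in\Delta_y$.
\end{itemize}
For (i), $[y]$ is a node or a branch extending $s$. In either case (H1)
gives $\Box\psi\in\Gamma_{[y]}$, so $\psi\in\Gamma_{[y]}$. Fact (ii) is
immediate from (H2).

Now fix $x$ and an $\Lang(C_x)$-sentence $\phi$. Only finitely many
branches $b\neq[x]$ have a constant occurring in $\phi$, and for each of
them the ring containing $x$ is open. So for all $y$ near $x$, the
substitution $\rho_y$ agrees with $\rho_x$ on these constants, and
therefore takes $\phi$ and $\phi^{\rho_x}$ to the same sentence.
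Replacing $\phi$ by $\phi^{\rho_x}$, we may assume that $\phi$ is in the
language of $\Gamma_{[x]}$.

CASE I: $[x]$ is a node $s$. Then $x\in K_s\subseteq O_s$, and (i) and
(ii) are the two directions of $(*)$.

CASE II: $[x]$ is a branch $b$. Let $n_k$, $\rho_k$ and $R_k$ be those
of $b$. For all large $k$, $\phi^{\rho_k}$ is an
$\Lang(C_{b\rest n_k})$-sentence, and for $y\in R_k$ we have
$\phi\in\Delta_y$ iff $\phi^{\rho_k}\in\Delta_y$.

Suppose $\Box\phi\in\Gamma_b$. By Lemma \ref{approx} there is a $k_0$
such that $\Box\phi^{\rho_k}\in\Gamma_{b\rest n_k}$ for all $k\geq k_0$.
By (i), $\phi\in\Delta_y$ for all $y\in R_k$ with $k\geq k_0$. Also
$\phi\in\Gamma_b\subseteq\Delta_y$ for all $y\in L_b$. These points make
up $O_{b\rest n_{k_0}}$, which is a neighborhood of $x$.

Suppose $\neg\Box\phi\in\Gamma_b$, and let $x\in W_i$. Choose $k$ so
large that $n_k\geq i$ and
$\neg\Box\phi^{\rho_k}\in\Gamma_{b\rest n_k}$. The set $W_i$ meets
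$O_{b\rest n_k}$ at $x$, so by (T1) it meets $K_{b\rest n_k}$, which is
a subset of $R_k$. Apply (ii) to the open set $W_i\cap R_k$. We get a
point $y$ in it with $\neg\phi^{\rho_k}\in\Delta_y$, that is,
$\neg\phi\in\Delta_y$.
\end{proof}

\subsection{The Final Proof}

By Lemmas \ref{truth} and \ref{assemble}, there is a sheaf model over
$U$ in which $\Sigma$ is true at every point of $K_\emptyset$. Any
constant in $C_\emptyset$ names a section over $U$, so by Lemma
\ref{extend} the model extends to $X$. This proves (d) $\Rightarrow$
(a). The implication (a) $\Rightarrow$ (b) is trivial, (b) $\Rightarrow$
(c) follows from Lemma \ref{consistent}, and (c) $\Rightarrow$ (d) is
Proposition \ref{necessary}. Theorem \ref{thmB} is proved.

\comments
FOS4 is thus strongly complete for sheaves over the rationals, the
irrationals, the Cantor set $2^\omega$, and $2^\omega\times\R$. It is
incomplete over every manifold, the Hilbert cube and the Menger curve.
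Connectedness does not by itself decide the matter. The finitely
supported sequences in $\ell^2$ form a connected, locally connected
space which is meager in itself, so FOS4 is strongly complete there. The
same goes for every non-degenerate indecomposable metric continuum, such
as the pseudo-arc or a solenoid. In such a space, take a nonempty open
$U$ that is not dense. Each quasi-component of $U$ lies in a component
of $\overline U$, which is a proper subcontinuum and hence nowhere
dense.

When $U$ is meager there are no branches, so the model over $U$ is
covered by countably many sections. Over a Baire space, Lemma \ref{nwd}
shows that no model of $\sigma$ is so covered. For $\R$, this recovers
the incompleteness for countable domains in \cite{La15}. In particular,
the uncountably many branch constants cannot be avoided over the Cantor
set.

The propositional theorem does not need separability \cite{RS}, but
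Lemma \ref{count} does. Is FOS4 complete for sheaves over a
non-separable Hilbert space?

\section{The Logic of the Real Line Is Not Axiomatizable}

\begin{restated}{\ref{thmC}}
If $X$ is a nonempty locally connected Polish space without isolated
points, then $\Log(X)$ is $\Pi^2_1$-hard. For $n\geq1$, $\Log(\R^n)$ is
$\Pi^2_1$-complete.
\end{restated}

\subsection{The Construction}

Fix such an $X$. Let $\Std$ be the standard model of second-order
arithmetic, viewed as a relational structure on the disjoint union of
$\omega$ and $\mathcal P(\omega)$. It has unary relations $N$ and $S$
for the numbers and the sets, the order $<$, the graphs $\Add$ and
$\Mul$, and membership $\eps$. A set $B\subseteq\omega$ is $\Pi^2_1$ if
there is a formula $\theta(v,Y)$ of this language, with an additional
unary relation symbol $Y$, such that $n\in B$ iff
$(\Std,Y)\models\theta(n,Y)$ for all $Y\subseteq\mathcal P(\omega)$.

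We want a sentence that forces a copy of $\Std$ to appear as a stalk.
Making the arithmetic rigid is not enough, since new individuals may
keep appearing as we pass to smaller open sets. We use $P$ to keep the
numbers countable, a rank function $R$ to make them standard, and a
varying Dedekind cut $L$ to bring in all the sets. That cut is modeled
on the generic real of the topological model over $\R$, which is nowhere
locally constant although connectedness forces sets of integers with
decidable membership to be so (see Fourman and Hyland \cite{FH}, and
Lubarsky and Rathjen \cite{LR}).

Let $A$ be the conjunction of finitely many sentences without $\Box$,
true in $\Std$, that say the following.
\begin{itemize}
\item $N$ and $S$ partition the universe, $\eps$ is an extensional
relation between $N$ and $S$, and $<$, $\Add$, $\Mul$ are relations on
$N$.
\item With these, $N$ is the non-negative part of a discretely ordered
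commutative ring.
\item For every $a$ in $S$ and $e$ in $N$, if the $e$-th Turing machine
with oracle $a$ computes a total $0$-$1$ valued function, then that is
the characteristic function of a member of $S$.
\end{itemize}
The last clause will be used only when $N$ is standard. We also fix a
recursive bijection between $\omega$ and $\Q$, and write $\prec$ for the
definable order that it induces on $N$. Below, $k,m,n,q,r$ range over
$N$, and free variables are understood to be universally quantified.

\begin{definition}
Let $P$ and $R$ be binary and $L$ unary. Let $\Cut(a)$ be
$S(a)\wedge\forall q\,(q\eps a\leftrightarrow L(q))$. The sentence
$\Phi$ is $\Box\Phi_0$, where $\Phi_0$ is the conjunction of the
following.
\begin{itemize}
\item[(A)] $A$, and the sentences expressing that $=$, $N$, $S$, $<$,
$\Add$, $\Mul$ and $\eps$ are rigid.
\item[(P)] $\sigma_2$, and
$\Diamond\exists z\,\forall n\,\Diamond\Box P(z,n)$.
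\item[(R1)] $R(z,m)\wedge R(z,k)\to m=k$.
\item[(R2)] $R(z,m)\to\Box\exists k\,(k\leq m\wedge R(z,k))$.
\item[(R3)] $R(z,m)\wedge k<m\to\Diamond R(z,k)$.
\item[(R4)] $\forall n\,\Diamond\exists z\,R(z,n)$.
\item[(L1)] $\{q:L(q)\}$ is a nonempty proper initial segment of
$(N,\prec)$ with no greatest element.
\item[(L2)] $L(q)\to\Box L(q)$, and
$\neg L(q)\wedge q\prec r\to\Box\neg L(r)$.
\item[(L3)] $\exists a\,\Cut(a)$.
\item[(L4)] $\forall a\,\Diamond\neg\Cut(a)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exists}
The constant sheaf over $X$ with stalk $\Std$ can be expanded to a model
in which $\Phi$ is true everywhere.
\end{lemma}

\begin{proof}
Clearly (A) holds. The relations $P$, $R$ and $L$ will be false whenever
an argument is not a number.

Let $p_0,p_1,\dots$ be dense in $X$. Since $p_z$ is not isolated, there
is a sequence of disjoint open balls converging to it. Splitting this
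sequence into infinitely many subsequences, we get disjoint open sets
$G_{z,n}$, $n\in\omega$, each with $p_z$ in its closure. Let $P(z,n)$
hold exactly on $G_{z,n}$. Then
$p_z\models\forall n\,\Diamond\Box P(z,n)$, and (P) follows.

Next, enumerate by $z\in\omega$ the pairs $(W,n)$, where $W$ is a
nonempty member of a countable base and $n\in\omega$. The set $W$
contains a Cantor set, and so a copy $H_z$ of the ordinal space
$\omega^n+1$. Let $f_z$ be $0$ outside $H_z$, and on $H_z$ let it be one
more than the Cantor--Bendixson rank. Let $R(z,m)$ hold at $y$ iff
$f_z(y)=m$. The function $f_z$ is upper semicontinuous, which gives
(R2). A point of $H_z$ is a limit of points of $H_z$ of each smaller
rank. It is also a limit of points outside $H_z$, since $H_z$ is
countable. This gives (R3). Since $f_z$ takes the value $n$ in $W$, we
have (R4), and (R1) is clear.

Finally, there is a continuous $h:X\to\R$ that is constant on no
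nonempty open set. Indeed, in the Banach space of bounded continuous
functions, those not constant on a given nonempty basic open set form a
dense open subset. Let $L(q)$ hold at $y$ iff the rational $q$ is less
than $h(y)$. Then (L1)--(L3) are clear. For (L4), the set of points
where $\Cut(a)$ holds is empty or a level set of $h$, and so has empty
interior.
\end{proof}

\subsection{The Stalks}

Now take any sheaf model over $X$ in which $\Phi_0$ holds throughout a
nonempty open set $O$. Let $\mathcal B$ be a countable base of $O$
consisting of nonempty connected open sets. A rigid formula, applied to
sections over a connected open subset of $O$, has constant truth value.

For each $k\in\omega$, the elements denoted by the numeral for $k$ form
a section $\bar k$ over $O$. This is because $0$ is the only number with
$\Add(u,u,u)$, $1$ is the only other number with $\Mul(u,u,u)$, $k+1$ is
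the only one with $\Add(\bar k,\bar 1,u)$, and these relations are
rigid. So a section in $N$ over a connected set either is some $\bar k$
throughout, or is nonstandard throughout.

\begin{lemma}\label{standard}
At every point of $O$, all members of $N$ are standard.
\end{lemma}

\begin{proof}
Let $U\in\mathcal B$. By (P), some point of $U$ satisfies
$\exists z\,\forall n\,\Diamond\Box P(z,n)$. Lemma \ref{count}, with
$V=U$, shows that only countably many sections over $U$ lie in $N$. Let
$m_0,m_1,\dots$ list these sections, for all $U\in\mathcal B$. Every
member of $N$, at every point of $O$, lies on one of them.

Suppose some $m_i$ is nonstandard. By (R4) there are a point $x$ in its
domain and a section $z$ with $x\models R(z,m_i)$. By (R2) and (R1), $x$
has an open neighborhood $W\subseteq O$ at each point of which $R(z,m)$
holds for exactly one number $m$. Call this number the {\em rank} of the
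point. A number below a standard number is standard, so by (R2) the
points of standard rank form an open set. Hence the set $F$ of points of
$W$ with nonstandard rank is closed in $W$, and so is a Polish space. It
is nonempty, as it contains $x$.

The space $F$ is the union of the sets $F_j$, where $F_j$ consists of
the $y\in F$ in the domain of $m_j$ such that $y\models R(z,m_j)$. By the
Baire category theorem, there are a $j$ and an open $G\subseteq W$ such
that $F\cap G$ is nonempty and $F_j$ is dense in it. Pick
$y\in F_j\cap G$, and a section $k$ through the predecessor of $m_j(y)$.
Let $G'\subseteq G$ be a connected open neighborhood of $y$ on which $k$
and $m_j$ are defined. Throughout $G'$, $k$ is nonstandard and $k<m_j$.

By (R3), some $y'\in G'$ satisfies $R(z,k)$, and so $y'\in F$. By (R2),
$y'$ has an open neighborhood $G''\subseteq G'$ on which the rank is at
most $k$. Then $F\cap G''$ is a nonempty relatively open subset of
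$F\cap G$ that misses $F_j$. This contradicts the choice of $j$ and $G$.
\end{proof}

So at each point of $O$ we may identify $N$ with $\omega$. Each member
of $S$ then {\em represents} a subset of $\omega$. By $A$, the sets
represented at a point are closed downward under Turing reducibility. By
rigidity, a section in $S$ over a connected set represents the same set
at every point.

\begin{lemma}\label{full}
There is a $W\in\mathcal B$ at every point of which every subset of
$\omega$ is represented.
\end{lemma}

\begin{proof}
By (L1), for each $x\in O$ there is a real $h(x)$ such that
$x\models L(q)$ iff $q<h(x)$. By (L2), $h$ is continuous. Fix
$U\in\mathcal B$. Then $h$ is not constant on $U$. For otherwise, take
$x\in U$ and, by (L3), a section $a$ with $x\models\Cut(a)$. On a
connected neighborhood of $x$ within $U$, neither $L$ nor the set
represented by $a$ changes. So $x\models\Box\Cut(a)$, contrary to (L4).
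As $U$ is connected, $h(U)$ contains an interval $[d,d+2^{-l}]$ with $d$
rational.

Suppose the lemma fails. For each $W\in\mathcal B$ choose a set
$B_W\subseteq\omega$ that is not represented at some point of $W$. Let
$B$ be a join of these countably many sets, so that each $B_W$ is Turing
reducible to $B$. Let $t\in(0,1)$ have the binary digits
\[
B(0),0,1,\;B(1),0,1,\;B(2),0,1,\;\dots
\]
and pick $x\in U$ with $h(x)=d+2^{-l}t$. Since $t$ is not a dyadic
rational, the cut of $h(x)$ computes these digits, and so computes $B$.
By (L3) that cut is represented at $x$, and hence so is $B$. The element
representing $B$ lies on a section over some $W\in\mathcal B$. Then $B$,
and with it $B_W$, is represented at every point of $W$. This is a
contradiction.
\end{proof}

\subsection{The Final Proof}

Let $B$ be the $\Pi^2_1$ set defined by $\theta(v,Y)$, and let
$\theta_n$ be a sentence without $\Box$ expressing $\theta(n,Y)$. We
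claim that
\[
n\in B\quad\mbox{iff}\quad(\Phi\to\Diamond\theta_n)\in\Log(X).
\]

Suppose $n\in B$, and let $x\models\Phi$ in some model over $X$. Then
$\Phi_0$ holds throughout every sufficiently small open neighborhood $O$
of $x$. By Lemmas \ref{standard} and \ref{full}, each such $O$ contains
a point whose stalk is an expansion of a copy of $\Std$. At that point
$\theta_n$ is true, however $Y$ is interpreted. So
$x\models\Diamond\theta_n$.

Suppose $n\notin B$, and choose $Y$ with $(\Std,Y)\models\neg\theta_n$.
Add this $Y$ at every point of the model in Lemma \ref{exists}. Then
$\Phi\wedge\Box\neg\theta_n$ is true everywhere. This proves the claim,
so $\Log(X)$ is $\Pi^2_1$-hard under many-one reductions.

It remains to show that satisfiability over $\R^n$ is $\Sigma^2_1$.
Suppose $\phi$ is true at a point of a model over $\R^n$. There is a set
$C$ of at most $2^{\aleph_0}$ sections, each over a rational open ball,
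such that every existential sentence with parameters in $C$ that is true
at a point has a witness in $C$ there. It is obtained by closing off
under witnesses in $\omega$ steps, each of which adds at most
$2^{\aleph_0}$ sections. Let $E(c)$ be the domain of $c$, and let
$\Delta_x$ be the set of $\Lang(C_x)$-sentences true at $x$. These data
satisfy the hypotheses of Lemma \ref{assemble}. Conversely, that lemma
turns any such data into a model.

So $\phi$ is satisfiable iff there are $C\subseteq\mathcal P(\omega)$,
an assignment $E$ of rational balls, and a family
$(\Delta_x)_{x\in\R^n}$ as in Lemma \ref{assemble}, with
$\phi\in\Delta_x$ for some $x$. All of this is coded by one subset of
$\mathcal P(\omega)$, and the conditions on it quantify only over
numbers and sets of numbers. Hence $\Log(\R^n)$ is $\Pi^2_1$, and
Theorem \ref{thmC} is proved.

\comments
By Moerdijk's theorem, $\Log(\R)$ contains the G\"odel translation of an
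intuitionistic sentence only when that sentence is intuitionistically
provable. So none of the complexity found here is visible in the
intuitionistic fragment. Our sentences lie outside that fragment, since
the witnesses in $\sigma_4$ and (L3) work at the point in question but
in no neighborhood of it.

The logics $\Log(\R^n)$ all have the same complexity. Are they the same
logic? Projections are open maps, so pulling models back along them
gives $\Log(\R^{n+1})\subseteq\Log(\R^n)$. We do not know whether any of
these inclusions is proper.

Finally, Theorem \ref{thmC} assumes local connectedness, whereas
incompleteness needs only the failure of (d). The reason is that
Proposition \ref{necessary} counts sections only near generic points,
while Lemma \ref{standard} must count them along a possibly nowhere
dense set $F$. Is there a Polish space without isolated points whose
sheaf logic is recursively axiomatizable but different from FOS4?

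\end{document}
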